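\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Vol}{{\rm Vol}}

\begin{document}

\centerline{\large\bf Holographic flows from Schr\"odinger spacetimes}
\centerline{\large\bf to exact Lifshitz fixed points}
\vskip1cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip1cm
\centerline{\bf Abstract}\bigskip

The zero temperature TsT solution of \cite{singh} is Schr\"odinger ($a=2$) in
the UV, but in the IR it has no scaling symmetry and an internal circle
collapses. We construct type IIB flows from Schr\"odinger spacetimes which end
on exact $a=2$ Lifshitz fixed points. The dilaton is bounded along the whole
flow, all compact directions keep a finite size in the IR, and a subfamily is
supersymmetric. Without the $B$-field we obtain supersymmetric flows from
$AdS_5\times S^5/\Gamma$ to the Lifshitz vacua of Donos and Gauntlett, for every
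toric Sasaki-Einstein space and every nonzero harmonic two-form on it. The
momentum density of a flow is given exactly by an intersection number.

\newpage

\section{Introduction}

Nonrelativistic holography mostly works with two families of metrics. These are
the Schr\"odinger spacetimes \cite{son}
\begin{equation}\label{sch}
ds^2_{Sch}=-\sigma^2r^{2a}(dx^+)^2+r^2(-dx^+dx^-+dx_1^2+dx_2^2)+\frac{dr^2}{r^2}
\end{equation}
and the Lifshitz spacetimes \cite{klm}
\begin{equation}\label{lif}
ds^2_{Lif}=-r^{2a}dt^2+r^2(dx_1^2+dx_2^2)+\frac{dr^2}{r^2},
\end{equation}
where $a$ is the dynamical exponent. For $a=2$ both occur in type IIB
supergravity. The first follows from $AdS_5$ by a TsT transformation
\cite{tst}. The second appears when a flux along $x^-$ holds that circle at a
finite size \cite{bn,dg,cf}. In particular Donos and Gauntlett \cite{dg} found a
supersymmetric Lifshitz vacuum for each nonzero harmonic two-form on a
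Sasaki-Einstein five-manifold. They asked whether there are solutions which
interpolate between Schr\"odinger, Lifshitz and AdS geometries.

\subsection{The problem in the infrared}

Singh \cite{singh} obtained a flow out of the Schr\"odinger vacuum from a
vanishing horizon limit of TsT black holes. At small $r$ it has
\begin{equation}\label{oldIR}
e^{2\phi}\approx\frac{r^2}{\sigma^2\beta^2},\qquad
ds^2\supset\frac{r^2}{\sigma^2\beta^2}\,\eta^2 ,
\end{equation}
where $\eta$ is the one-form along the Hopf fibre and $\beta^2$ measures the
lightcone momentum density. This region is not scale invariant, and the fibre
falls below the string length. The companion solution without $B$-field ends on
an $a=3$ wave. There the radius of the $x^-$ circle runs, so that the reduced
metric violates hyperscaling \cite{narayan}. The later interpolating solutions
\cite{later} also end on hyperscaling violating spaces, while in \cite{bm} the
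$a=2$ Lifshitz geometry sits at the UV end. Flows with a true Lifshitz point in
the IR have been found numerically in gauged supergravities \cite{bgr}. They
start from AdS or Lifshitz spacetimes and their Lifshitz end points break all
supersymmetry. We know of no earlier string solution which flows from a
Schr\"odinger spacetime to a Lifshitz fixed point with finite $a$, or from
$AdS_5$ to the vacua of \cite{dg}.

Here we construct flows of both kinds. Let $Y_0$ be any smooth toric
Sasaki-Einstein five-manifold, by which we mean the link of a Gorenstein toric
Calabi-Yau cone. Let $\omega\neq0$ be any real harmonic two-form on it. Examples
are $T^{1,1}$, $Y^{p,q}$ and $L^{a,b,c}$. We show that there is a finite group
$\Gamma\subset SU(3)$, acting freely on $S^5$, for which the following hold.
\begin{enumerate}
\item There is a flow with two supercharges from $AdS_5\times S^5/\Gamma$,
compactified on a spacelike circle, to the Lifshitz vacuum of \cite{dg} defined
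by $(Y_0,\omega)$.
\item For every $\sigma\neq0$ and every generator $K\neq0$ of the toric
symmetry $U(1)^3$, there is a flow from an $a=2$ Schr\"odinger spacetime over
$S^5/\Gamma$ to an exact $a=2$ Lifshitz solution over $S^1\times Y_0$. The
dilaton and the curvature invariants are bounded and no internal cycle shrinks.
For a two-dimensional space of $K$'s the flow keeps two supercharges.
\item The momentum density of these flows is fixed by intersection numbers.
Raising it brings back the collapse \eqref{oldIR}, and lowering it produces
closed timelike curves.
\end{enumerate}

The idea is to support the wave by a flux through a two-cycle which is present
in the IR link and absent in the UV link. For this we put the D3-branes at the
residual singularity of a partially resolved cone. Poincar\'e invariant flows on
such spaces, and their harmonic forms, were studied in \cite{ms,bhs}, and the
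wave ansatz is that of \cite{dg0,dg}. The Calabi-Yau metric which we need is not
known in closed form. Its existence and its behaviour at both ends follow from
theorems of \cite{cgt} and \cite{hs,zhang}. Given this metric, all other fields
follow from three scalar Poisson equations, with no approximation.

In section 2 we review the ansatz, show why it gives no such flow on a cone, and
construct the flows from AdS. Section 3 includes the $B$-field and works out an
example whose two end points are explicit. We conclude in section 4. The
appendix constructs the transverse spaces.

\section{Waves on D3-branes at a partially resolved singularity}

\subsection{Review}

Let $X$ be a Ricci-flat six-dimensional space, with functions $\Phi,h$ and a
real two-form $W$ on it. The background
\begin{align}\label{seed}
ds^2&=\Phi^{-1/2}\left(-dx^+dx^-+h\,(dx^-)^2+dx_1^2+dx_2^2\right)
+\Phi^{1/2}ds^2_X ,\nonumber\\
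F_5&=-(1+*)*_Xd\Phi,\qquad F_3=dx^-\wedge W,
\end{align}
with vanishing dilaton, axion and $B$-field, solves the type IIB equations
provided that \cite{dg0,dg}
\begin{equation}\label{eom}
\nabla^2\Phi=0,\qquad dW=d*_XW=0,\qquad \nabla^2h=-|W|^2 .
\end{equation}
Here $\nabla^2$ and $|W|^2=\frac12W_{mn}W^{mn}$ refer to the metric of $X$. If
$X$ is Calabi-Yau and $W$ is a primitive $(1,1)$-form, two supercharges are
preserved and the Killing spinors do not depend on $x^-$ (sections 2.1 and 2.2
of \cite{dg}). We take $x^-$ to be periodic and set the UV radius of AdS to one.

When $X$ is a cone, $\Phi=r^{-4}$, $W=0$ and $h=\beta^2/4r^4$ give the $a=3$
wave of \cite{singh}. The Lifshitz vacua of \cite{dg} also live on a cone,
$d\rho^2+\rho^2ds^2_{Y_0}$. They have
\begin{equation}\label{dgvac}
\Phi=\frac{\ell^4}{\rho^4},\qquad W=\omega,\qquad h=\frac f{\rho^2},\qquad
(4-\nabla^2_{Y_0})f=|\omega|^2_{Y_0},
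\end{equation}
with $\omega$ harmonic on $Y_0$. The last equation has a unique solution, and
for $\omega\neq0$ the strong maximum principle gives $f>0$. The metric is
\begin{equation}\label{dgmetric}
ds^2=ds^2_{Lif_4}+\frac f{\ell^2}\,\Xi^2+\ell^2ds^2_{Y_0},
\end{equation}
where
\begin{equation}\label{lif4}
ds^2_{Lif_4}=\frac1{\ell^2}\Big(-\frac{\rho^4}{4f}(dx^+)^2
+\rho^2(dx_1^2+dx_2^2)\Big)+\ell^2\frac{d\rho^2}{\rho^2},\qquad
\Xi=dx^--\frac{\rho^2}{2f}dx^+ .
\end{equation}
All fields are invariant under
\begin{equation}\label{scale}
\rho\to\xi^{-1}\rho,\qquad x^+\to\xi^2x^+,\qquad x_{1,2}\to\xi x_{1,2},\qquad
x^-\to x^- .
\end{equation}
No compact coordinate and no parameter is rescaled in \eqref{scale}. This is
what we mean by an exact fixed point. In general $f$ varies over $Y_0$, and for
$T^{1,1}$ it is constant.

\subsection{Why a cone is not enough}

We want \eqref{dgvac} in the IR, so $W$ must have a nonzero period on $Y_0$. In
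the UV, where $X$ approaches a cone $dr^2+r^2ds^2_{Y_\infty}$, we want the
$r^{-2}$ term of $h$ to be absent, that is $|\nabla h|=o(r^{-3})$.

Suppose that $W$ had a nonzero period on $Y_\infty$. A closed form has $L^2$
norm at least that of its harmonic representative, so the integral of $|W|^2$
over a surface of large constant $r$ would be at least $cr$ with $c>0$. By
\eqref{eom} and Gauss' law the flux of $-\nabla h$ through this surface would be
at least $cr^2/2-{\rm const}$. But the required fall-off makes this flux
$o(r^2)$.

Hence the class of $W$ has to be nontrivial on $Y_0$ and trivial on $Y_\infty$.
On a cone the periods do not depend on the radius, so this is impossible. The
transverse space itself has to change along the flow.

\subsection{Solution on a space with two conical ends}

We take a Calabi-Yau threefold $X$, with K\"ahler form $J$ and holomorphic
three-form $\Omega$, which has one singular point $p$ and one end at infinity.
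All fields live on $X\setminus p$. For a tensor, $T=O(\rho^\mu)$ will mean
$|\nabla^jT|\le C_j\rho^{\mu-j}$ near $p$ for all $j\ge0$, and similarly for
$O(r^\nu)$ at infinity. We need three properties, for some $\delta>0$.
\begin{itemize}
\item[(i)] Near $p$ and near infinity, $X$ is biholomorphic to the Calabi-Yau
cones over $Y_0$ and $Y_\infty$, and in these charts
\begin{equation}\label{ends}
ds^2_X=d\rho^2+\rho^2ds^2_{Y_0}+O(\rho^\delta),\qquad
ds^2_X=dr^2+r^2ds^2_{Y_\infty}+O(r^{-\delta}).
\end{equation}
\item[(ii)] There is a closed real $(1,1)$-form $\chi$ which equals $\omega$
near $p$ and vanishes at large $r$.
\item[(iii)] $U(1)^3$ acts by holomorphic isometries. Each generator $K\neq0$
equals $K_0+O(\rho^{1+\delta})$ near $p$ and $K_\infty$ near infinity, where
$K_0$ and $K_\infty$ are nonzero Killing vectors of the two links.
\end{itemize}
Property (ii) is the topological condition just found. In the appendix we prove
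that such an $X$, with $Y_\infty=S^5/\Gamma$, exists for every toric $Y_0$ and
every harmonic $\omega\ne0$.

We use two standard facts about the Laplacian on a manifold with the ends
\eqref{ends} \cite{lm}. They hold because homogeneous harmonic functions on a
six-dimensional cone have no degree strictly between $-4$ and $0$, and the only
ones of degree $0$ and $-4$ are multiples of $1$ and $r^{-4}$.
\begin{itemize}
\item[(L1)] Let $-4<\mu,\nu<0$. If $s=O(\rho^{\mu-2})$ and $s=O(r^{\nu-2})$,
then $\nabla^2u=s$ has exactly one solution with $u=O(\rho^\mu)$ and
$u=O(r^\nu)$.
\item[(L2)] Let $0<\epsilon<\delta$ be small enough. If moreover
$s=O(\rho^{-2+\epsilon})$, then $u={\rm const}+O(\rho^\epsilon)$. If
$s=O(r^{-6-\epsilon})$, then $u={\rm const}\cdot r^{-4}+O(r^{-4-\epsilon})$.
\end{itemize}
We fix such an $\epsilon$ and always take $\nu=-2$. Below, $\zeta$ is a cutoff
function which equals one near $p$ and is supported in the conical chart around
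$p$.

\medskip\noindent{\it The warp factor.}
By \eqref{ends}, $\nabla^2(\zeta\rho^{-4})=O(\rho^{-6+\epsilon})$, and it
vanishes at large $r$. Subtract from $\zeta\rho^{-4}$ the solution with this
source given by (L1) for $\mu=-4+\epsilon$. The result is harmonic, and it is
positive by the maximum principle. By (L2) it falls off as a multiple of
$r^{-4}$, whose coefficient is fixed by Gauss' law. After normalising,
\begin{equation}\label{Phi}
\Phi=\frac{\ell^4}{\rho^4}+O(\rho^{-4+\epsilon}),\qquad
\Phi=\frac1{r^4}+O(r^{-4-\epsilon}),\qquad
\ell^4=\frac{\Vol(Y_\infty)}{\Vol(Y_0)} .
\end{equation}

\medskip\noindent{\it The flux.}
On the exact cone $\omega$ is primitive and of type $(1,1)$.\footnote{This is
well known and can be seen as follows. On the cone $\omega$ is closed and
co-closed, with norm proportional to $\rho^{-2}$. The cone is Ricci-flat and
K\"ahler, so by Bochner's formula the norms of the trace and of the $(2,0)$ part
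are subharmonic. A subharmonic function $u/\rho^2$, with $u\geq0$ a function on
$Y_0$, obeys $\nabla_{Y_0}^2u\ge4u$ weakly. Integrating over $Y_0$ gives $u=0$.}
Let $\Lambda$ denote contraction with $J$, and write $dd^c=2i\partial\bar\partial$,
so that $\Lambda\,dd^cv=\nabla^2v$. Then $\Lambda\chi=O(\rho^{-2+\epsilon})$, and
it vanishes at large $r$. We solve
\begin{equation}\label{Wdef}
\nabla^2v=-\Lambda\chi\qquad\hbox{and set}\qquad W=\chi+dd^cv .
\end{equation}
The form $W$ is closed, primitive and of type $(1,1)$. Such a form obeys
$*_XW=-J\wedge W$, so it is also co-closed. By (L2),
$v={\rm const}+O(\rho^\epsilon)$ and $v=O(r^{-4})$. Therefore
\begin{equation}\label{W}
W=\omega+O(\rho^{-2+\epsilon}),\qquad W=O(r^{-6}).
\end{equation}
In particular $W$ is square integrable.

\medskip\noindent{\it The wave.}
With $f$ as in \eqref{dgvac}, the leading terms cancel in
$\nabla^2(\zeta f/\rho^2)+|W|^2$. This expression is therefore
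$O(\rho^{-4+\epsilon})$ and $O(r^{-12})$. Subtracting from $\zeta f/\rho^2$ the
corresponding solution with $\mu=-2+\epsilon$, we obtain $h$ with
$\nabla^2h=-|W|^2$ and
\begin{equation}\label{h}
h=\frac f{\rho^2}+O(\rho^{-2+\epsilon}),\qquad
h=\frac{\beta_*^2}{4r^4}+O(r^{-4-\epsilon}).
\end{equation}
It is superharmonic, positive near $p$ and zero at infinity, so $h>0$
everywhere. The flux of $\nabla h$ through a small link around $p$ is
$O(\rho^2)$. Gauss' law then gives
\begin{equation}\label{beta}
\beta_*^2\,\Vol(Y_\infty)=\int_X|W|^2=-\int_XW\wedge W\wedge J=-D\cdot D\cdot[J].
\end{equation}
In the last step, which is derived in the appendix, $D$ is the real combination
of compact divisors dual to $W$ on a crepant resolution of $X$.

\medskip\noindent{\it Symmetry.}
The three fields are invariant under every $K$ in (iii). Indeed $K\Phi$ is
harmonic and is $O(\rho^{-4+\epsilon})$ and $O(r^{-4})$, so it vanishes by the
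uniqueness in (L1). The form ${\cal L}_KW=d\,\iota_KW$ is exact and co-closed.
Its squared $L^2$ norm is thus a boundary integral of
$\iota_KW\wedge*_X{\cal L}_KW$, which is $O(\rho^2)$ at one end and $O(r^{-6})$
at the other. So ${\cal L}_KW=0$. Finally $Kh$ is then harmonic, $O(\rho^{-2})$
and $O(r^{-4})$, and it vanishes too.

\subsection{The resulting flow from AdS}

As in \cite{singh} we can keep the circle spacelike at the boundary by the shift
$h\to h+\frac14$, which preserves \eqref{eom}. By \eqref{Phi}, \eqref{W} and
\eqref{h}, at large $r$ the solution \eqref{seed} then tends to
\begin{equation}
ds^2=r^2\Big(-dx^+dx^-+\tfrac14(dx^-)^2+dx_1^2+dx_2^2\Big)+\frac{dr^2}{r^2}
+ds^2_{Y_\infty},\qquad F_3=0 .
\end{equation}
This is $AdS_5\times Y_\infty$ with flat boundary $\mathbb R^{1,2}\times S^1$.
Near $p$ the shift is negligible against $f/\rho^2$, and the solution tends to
\eqref{dgmetric} with relative corrections $O(\rho^\epsilon)$.

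The coefficient $g_{--}=\Phi^{-1/2}(h+\frac14)$ is positive, tends to
$f/\ell^2$ in the IR and grows in the UV. So it has a positive lower bound. The
internal metric $\Phi^{1/2}ds^2_X$ is smooth and has two asymptotically
cylindrical ends, with cross-sections $Y_0$ and $Y_\infty$. Its injectivity
radius is therefore bounded below as well. Since $W$ is primitive and $(1,1)$,
two supercharges are preserved. This establishes the first result of the
introduction.

\section{Flows from Schr\"odinger spacetime}

\subsection{The TsT solution}

We return to the decaying function $h$ of \eqref{h}, without the shift. Let us
recall the TsT rules \cite{lunin} for a background with $B=\phi=0$ and two
commuting, orthogonal symmetry generators $k_1,k_2$. With shift parameter
$\gamma$ and $H=1+\gamma^2|k_1|^2|k_2|^2$, the string frame metric on the plane
of $k_1,k_2$ is divided by $H$ and the orthogonal part is unchanged. The other
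fields become
\begin{equation}\label{rules}
e^{-2\phi}=H,\qquad B=\frac\gamma H\,k_1^\flat\wedge k_2^\flat,\qquad
\sum_pF_p=e^{-B}\wedge(1+\gamma\,\iota_{k_2}\iota_{k_1})\sum_pF_p^{\rm old}.
\end{equation}
Norms and dual one-forms are taken in the old metric. The sums include
$F_7=-*F_3$ and $F_9=*F_1$, and our convention is $dF_p=-dB\wedge F_{p-2}$.

We apply this to \eqref{seed} with $k_1=\partial_-$, $k_2=K$ and
$\gamma=-2\sigma$. Let $\hat K$ and $|K|$ be the one-form and the norm of $K$ in
the metric of $X$. Then
$k_1^\flat=\Phi^{-1/2}(h\,dx^--\frac12dx^+)$ and $k_2^\flat=\Phi^{1/2}\hat K$,
and we find
\begin{align}\label{flow}
ds^2&=\Phi^{-1/2}\Big[H^{-1}\Big(-dx^+dx^-+h\,(dx^-)^2-\sigma^2|K|^2(dx^+)^2\Big)
+dx_1^2+dx_2^2\Big]\nonumber\\
&\quad+\Phi^{1/2}\Big[ds^2_X-\frac{4\sigma^2h}{H}\hat K^2\Big],\nonumber\\
e^{-2\phi}&=H=1+4\sigma^2h|K|^2,\qquad
B=\frac\sigma H\,(dx^+-2h\,dx^-)\wedge\hat K,\nonumber\\
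F_1&=-2\sigma\,\iota_KW,\qquad F_3=dx^-\wedge W-B\wedge F_1,\nonumber\\
F_5&=-(1+*)\big(*_Xd\Phi+B\wedge dx^-\wedge W\big).
\end{align}
For the RR fields we used $K\Phi=0$. It implies that each term of the old
five-form has exactly one leg in the plane of $k_1,k_2$. The old five-form is
thus annihilated by $\iota_K\iota_{\partial_-}$ and stays self-dual in the new
metric. The contribution of the old $F_7$ to $F_5$ is the Hodge dual of
$-B\wedge dx^-\wedge W$.

The rules \eqref{rules} are local, so \eqref{flow} solves the field equations
wherever $K\ne0$, whether or not the orbits of $K$ close. Since $H\ge1$, all
fields are smooth on $X\setminus p$, and the equations hold at the zeros of $K$
by continuity. For a cone with $W=0$, $h=\beta^2/4r^4$ and $K$ the Reeb vector,
so that $\hat K=r^2\eta$, the formulas \eqref{flow} reduce to the TsT solution
of \cite{singh}.

We now take the two limits. At large $r$ we use the coframe built from
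$r^2dx^+$, $dx^-$, $r\,dx_i$, $dr/r$ and a coframe of the link, which is
invariant under the scaling \eqref{scale}. In it $h$ and $W$ enter through
$r^2h=O(r^{-2})$ and $r^2W=O(r^{-4})$. Up to corrections $O(r^{-\epsilon})$ we
get
\begin{align}\label{UV}
ds^2&=r^2\big(-dx^+dx^--\sigma^2|K_\infty|^2r^2(dx^+)^2+dx_1^2+dx_2^2\big)
+\frac{dr^2}{r^2}+ds^2_{Y_\infty},\nonumber\\
B&=\sigma r^2dx^+\wedge\hat K_\infty,\qquad
F_5=4(1+*){\rm vol}_{Y_\infty},\qquad \phi=F_1=F_3=0,
\end{align}
where norms and one-forms now refer to the unit link. This is the $a=2$
Schr\"odinger vacuum for the twist $K_\infty$ \cite{tst,dg0,bkp}. When
$K_\infty$ is the Reeb vector it is precisely the UV geometry of \cite{singh}.

Near $p$ we have $h\sim\rho^{-2}$ and $|K|^2=O(\rho^2)$, so $H$ stays finite.
This is the step which fails in \cite{singh}, where $h\sim r^{-4}$. Up to
corrections $O(\rho^\epsilon)$ in the invariant coframe,
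\begin{align}\label{IR}
ds^2&=ds^2_{Lif_4}+\frac{f}{\ell^2H_0}\,\Xi^2
+\ell^2\Big(ds^2_{Y_0}-\frac{4\sigma^2f}{H_0}\hat K_0^2\Big),\nonumber\\
e^{-2\phi}&=H_0=1+4\sigma^2f|K_0|^2,\qquad
B=-\frac{2\sigma f}{H_0}\,\Xi\wedge\hat K_0,\qquad
F_1=-2\sigma\,\iota_{K_0}\omega,\nonumber\\
F_3&=dx^-\wedge\omega-B\wedge F_1,\qquad
F_5=(1+*)\big(4\ell^4{\rm vol}_{Y_0}-B\wedge dx^-\wedge\omega\big),
\end{align}
with $ds^2_{Lif_4}$ and $\Xi$ as in \eqref{lif4}. This is the TsT image of
\eqref{dgmetric}, so it is a solution by itself. Every field in it is invariant
under \eqref{scale} at fixed $\sigma$.

\subsection{Properties of the flow}

The function $h|K|^2$ is continuous, bounded near $p$ and zero at infinity.
Hence $1\le H\le H_{\max}<\infty$, and the dilaton is bounded on both sides.
Completing the square, the metric in \eqref{flow} reads
\begin{equation}\label{adm}
\Phi^{-1/2}\Big[-\frac{(dx^+)^2}{4h}+\frac hH\Big(dx^--\frac{dx^+}{2h}\Big)^2
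+dx_1^2+dx_2^2\Big]+\Phi^{1/2}\Big[ds^2_X-\frac{4\sigma^2h}H\hat K^2\Big].
\end{equation}
The last bracket lies between $ds^2_X/H_{\max}$ and $ds^2_X$. By section 2.4, no
internal cycle shrinks anywhere along the flow. The $x^-$ circle is spacelike
everywhere and has a finite nonzero size in the IR. It becomes null only at the
UV boundary, as Schr\"odinger asymptotics require. Since $h>0$, \eqref{adm}
shows that $x^+$ is a global time function, so there are no closed causal
curves.

Both limits are approached together with all derivatives. In \eqref{UV} and
\eqref{IR} any polynomial scalar invariant of the curvature and the field
strengths is a smooth function on a compact link. Each such invariant is
therefore bounded along the whole flow.

The torus acts on $\Omega$ by a character, so the generators with
${\cal L}_K\Omega=0$ form a two-dimensional space. They preserve the parallel
spinor of $X$, and hence the two Killing spinors of \eqref{seed}. Killing spinors
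which are invariant along the dualised directions survive T-duality
\cite{kelekci}. For these $K$ the flow \eqref{flow} has two supercharges.

The relation to \cite{singh} is seen by adding a homogeneous solution,
\begin{equation}
h_\beta=h+\tfrac14(\beta^2-\beta_*^2)\,\Phi ,
\end{equation}
which behaves as $\beta^2/4r^4$ in the UV. For $\beta^2>\beta_*^2$ the second
term dominates near $p$. Then $H$ diverges as $\rho^{-2}$ wherever $K_0\ne0$,
and we are back to the collapse \eqref{oldIR}. For $\beta^2<\beta_*^2$ the
function $h_\beta$ tends to $-\infty$ at $p$ and to zero at infinity. It is
therefore negative at some point where $H>0$, and there the $x^-$ circle is
timelike. Thus the Lifshitz flow is the causal member of this family with the
lowest momentum density. This establishes the second and third results of the
introduction.

\subsection{An example with explicit end points}

The construction applies to any $X$ with properties (i)--(iii). A simple case
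has $Y_\infty=T^{1,1}/\mathbb Z_3$ and $Y_0=T^{1,1}$. Consider the lattice points
\begin{equation}\label{points}
w_A=(1,0),\qquad w_B=(-1,3),\qquad w_j=(0,j),\quad j=0,1,2,3 .
\end{equation}
The parallelogram $w_0w_Aw_3w_B$ is the toric diagram of a free $\mathbb Z_3$
quotient of the conifold. We divide it into the unit parallelogram
$w_1w_Aw_2w_B$ and the four triangles of area $\frac12$ which remain. This gives
a space $X$ with a single conifold point. Adding the edge $w_1w_2$ resolves that
point by a curve $C$.

Let $D_j$ be the divisor of $w_j$. Writing $n_i=(1,w_i)$, the intersection
numbers of the divisors with a compact curve are the coefficients in the
relation which belongs to its edge \cite{cls},
\begin{align}\label{relations}
w_1w_2&:\quad n_A+n_B-n_1-n_2=0,\nonumber\\
w_0w_1&:\quad n_A+n_B+n_0-3n_1=0,\nonumber\\
w_Aw_1,\ w_Bw_1&:\quad n_0+n_2-2n_1=0 .
\end{align}
The other three curves follow from $j\to3-j$. The class $[J]=t(D_0+D_3)$ with
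$t>0$ gives area $0$ to $C$ and area $t$ to the other six curves. Properties
(i)--(iii) for this class are checked in the appendix.

We take $D=qD_1$. As $D_1\cdot C=-1$, the period of $W$ on the two-sphere of
$T^{1,1}$ has magnitude $|q|$. In the usual coordinates, in which each sphere of
the K\"ahler-Einstein base ${\cal B}_{KE}$ has metric
$\frac16(d\theta_i^2+\sin^2\theta_id\varphi_i^2)$,
\begin{equation}
\omega=\pm\frac q{8\pi}\big(\sin\theta_1d\theta_1\wedge d\varphi_1
-\sin\theta_2d\theta_2\wedge d\varphi_2\big),\qquad
f=\frac{|\omega|^2}4=\frac{9q^2}{32\pi^2}.
\end{equation}
By adjunction $-D_1\cdot D_1$ is the sum of the four curves in
\eqref{relations}, so $-D\cdot D\cdot[J]=3q^2t$. With
$\Vol(Y_\infty)=16\pi^3/81$, equations \eqref{Phi} and \eqref{beta} give
\begin{equation}\label{exbeta}
\ell^4=\frac13,\qquad \beta_*^2=\frac{243\,q^2t}{16\pi^3}=\frac{54}{\pi}\,t f .
\end{equation}

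The Reeb vector of a parallelogram diagram is $\frac34$ of the sum of its four
rays \cite{msy}. Our two parallelograms have the same centre, so
$K=(3,0,\frac92)$ is the Reeb vector at both ends. With this $K$ the UV limit is
the metric \eqref{sch} with $a=2$, times $T^{1,1}/\mathbb Z_3$. The IR limit is
\begin{align}\label{exIR}
ds^2&=\sqrt3\Big(-\frac{\rho^4}{4f}(dx^+)^2+\rho^2(dx_1^2+dx_2^2)
+\frac f{H_0}\Xi^2\Big)
+\frac1{\sqrt3}\Big(\frac{d\rho^2}{\rho^2}+\frac{\eta^2}{H_0}
+ds^2({\cal B}_{KE})\Big),\nonumber\\
e^{-2\phi}&=H_0=1+4\sigma^2f,\qquad B=-\frac{2\sigma f}{H_0}\,\Xi\wedge\eta,
\qquad F_1=0,\qquad F_3=dx^-\wedge\omega,
\end{align}
with $F_5$ as in \eqref{IR}. Comparing with \eqref{oldIR}, the running factor
$\sigma^2\beta^2/r^2$ has been replaced by the constant $H_0$. The dilaton, the
Hopf fibre and the $x^-$ circle all come to rest. The Reeb vector rotates
$\Omega$, so this choice is not in the supersymmetric subfamily. The
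supersymmetric flows on the same $X$ are those for which the first component of
$K$ vanishes.

\section{Conclusions}

We have constructed type IIB flows from Schr\"odinger and AdS spacetimes to
exact $a=2$ Lifshitz fixed points, including supersymmetric ones, for every toric
Sasaki-Einstein space with a nonzero harmonic two-form. For this class they
answer the question raised in \cite{dg}, and they are free of the running
dilaton and the collapsing fibre found in \cite{singh}. Within the ansatz
\eqref{seed} such a flow requires a flux which is nontrivial on the IR link and
trivial on the UV link. The same flux fixes the UV momentum density through
\eqref{beta}.

Our statements concern classical supergravity. The Calabi-Yau metric in the
crossover region is shown to exist but is not explicit. The surface $\rho=0$ has
the null tidal singularity common to Lifshitz spacetimes \cite{tidal}, which we
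have not tried to resolve. We have also not studied the stability of the
non-supersymmetric flows.

\appendix
\section{The transverse Calabi-Yau spaces}

Here we prove properties (i)--(iii) and the last equality of \eqref{beta}. For
toric geometry we refer to \cite{cls}. Obtaining a toric singularity by partially
resolving an orbifold is a familiar device, see for example \cite{bglp}.

\medskip\noindent{\it The variety.}
The cone over $Y_0$ is given by a convex lattice polygon $\Delta_0$ with $d$
primitive edges, and $b_2(Y_0)=d-3>0$. For large $m$ a lattice translate of
$\Delta_0$ lies in the interior of the triangle $\Delta_\infty$ with vertices
$(0,0)$, $(m,1)$, $(m-1,m)$. The edges of this triangle are primitive, so it
describes $\mathbb C^3/\Gamma$ with $\Gamma\subset SU(3)$ of order $m^2-m+1$
acting freely on $S^5$.

Write $\Delta_0=\{l_e\le0,\ e=1,\dots,d\}$ with integral affine functions $l_e$,
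and put
\begin{equation}
Q=\sum_e(d+2)^{l_e}-(d+1),\qquad \psi=\max(0,Q).
\end{equation}
The function $Q$ is strictly convex. It is negative on $\Delta_0$, and it is
positive at every lattice point outside $\Delta_0$, where some $l_e\ge1$. Lift
each lattice point $w$ of $\Delta_\infty$ to the height $\psi(w)$ and take the
lower convex hull. It has $\Delta_0$ as a face, and each lattice point outside
$\Delta_0$ is a vertex. After a small generic rational change of the positive
heights, all the other faces are triangles. They contain no further lattice
points, so they have area $\frac12$.

This subdivision defines a crepant partial resolution $X$ of
$\mathbb C^3/\Gamma$. Its only singular point $p$ has the cone over $Y_0$ as an
affine neighbourhood. The $\mathbb Q$-divisor $L=\sum_w\psi(w)D_w$ is ample on
$X$. Now lower the lattice points of $\Delta_0$ by small rational amounts
$b(w)>0$, with $b$ generic and strictly concave. This triangulates $\Delta_0$
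using all its lattice points and gives a smooth crepant resolution
$\pi:\widetilde X\to X$. On it
\begin{equation}\label{ample}
\pi^*L-E\quad\hbox{is ample},\qquad E=\sum_wb(w)D_w .
\end{equation}
The divisor $E$ is effective, and it is compact because these $w$ are interior
to $\Delta_\infty$.

In the example of section 3.3 we take instead $L=D_0+D_3$ and $E=b(D_1+D_2)$
with $b>0$. By \eqref{relations} the degrees of $\pi^*L-E$ on the compact curves
are $2b$, $1+3b$ and $1+b$, so \eqref{ample} holds again. The rest of the
argument covers both cases.

\medskip\noindent{\it Property (i).}
Both cones carry torus invariant Calabi-Yau metrics \cite{fow}. We use two
theorems.

The first is due to Collins, Guo and Tong (Theorems 1.1 and 1.2 of \cite{cgt}).
Let $\pi:\widetilde X\to X$ be a crepant resolution of a normal Gorenstein
variety with trivial canonical bundle and compact singular set. Let
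$\widetilde X$ be asymptotic to a Calabi-Yau cone and let $L$ be ample on $X$.
Suppose that $\pi^*c_1(L)$ contains a semipositive form, and also a K\"ahler
current whose potential is smooth outside a compact subvariety and equals
$-\infty$ on it. Suppose that this class and some K\"ahler class have $(1,1)$
representatives decaying as a power of $r$. Then $\pi^*c_1(L)$ contains a
positive current with locally bounded potentials which is a smooth Ricci-flat
K\"ahler metric on the regular part of $X$, has volume form proportional to
$\Omega\wedge\bar\Omega$, and approaches the cone at a polynomial rate with all
derivatives. It is the only such current.

These hypotheses hold here. A multiple of $\pi^*L$ has no base points, which
gives the semipositive form. By \eqref{ample}, a K\"ahler form plus the current
of integration over $E$ gives the K\"ahler current. On a crepant resolution of a
cone the class of any divisor has a $(1,1)$ representative which equals a
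harmonic form of $Y_\infty$ at large $r$, and so is $O(r^{-2})$ \cite{ch}. For
$S^5/\Gamma$ this representative has compact support. Rescaling the metric gives
any class $[J]=t\,c_1(L)$ with $t>0$.

The second theorem is due to Zhang (Theorem 1.4 of \cite{zhang} and the remark
after it), and extends the work of Hein and Sun \cite{hs}. Let the germ $(X,p)$
be biholomorphic to the vertex of a Calabi-Yau cone with smooth link. Then any
singular Ricci-flat K\"ahler metric with bounded potential on this germ equals
the cone metric up to $O(\rho^\delta)$, for some $\delta>0$, after a local
biholomorphism. Together the two theorems give (i).

\medskip\noindent{\it Property (ii).}
The divisors $D_w$ of the vertices of $\Delta_0$ span $H^2(Y_0,\mathbb R)$, and
in the general construction they are compact. In the example the compact divisor
$D_1$ alone spans it. So $[\omega]$ is the restriction of a compact divisor
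$D=\sum q_wD_w$ with real $q_w$. Give each ${\cal O}(D_w)$ a Hermitian metric in
which the defining section has unit norm at large $r$. The corresponding sum
$\tilde\chi$ of Chern forms is a closed $(1,1)$-form on $\widetilde X$ with
compact support.

On a small punctured ball $U\setminus p$ the real $(1,1)$-form
$\tilde\chi-\omega$ is exact. Toric singularities are Cohen-Macaulay and the
dimension is three, so $H^1(U\setminus p,{\cal O})=0$. Hence
$\tilde\chi-\omega=dd^cv_0$ for a smooth function $v_0$ on $U\setminus p$. With
$\zeta$ supported in $U$, the form $\chi=\tilde\chi-dd^c(\zeta v_0)$ has
property (ii).

\medskip\noindent{\it Property (iii).}
The compact torus preserves the K\"ahler class, the volume form and the
asymptotic cone. By uniqueness it preserves the metric. The chart at infinity is
toric, so $K=K_\infty$ there.

The chart at $p$ need not be toric. In it we expand the holomorphic vector field
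$K$ into parts homogeneous under $\rho\partial_\rho$. Their degrees form a
discrete set which is bounded below. By \eqref{ends} the lowest nonzero part
$K_0$ is a Killing vector of the cone. The radial component of such a vector is a
function $u$ on $Y_0$ with $\nabla\nabla u=-u\,g_{Y_0}$. Since $Y_0$ is not a
round sphere, Obata's theorem gives $u=0$. So $K_0$ is a Killing vector of
$Y_0$, and the higher parts are $O(\rho^{1+\delta})$ after decreasing $\delta$.

In the example, $K$ acts on the four linear coordinates of the conifold with the
same weight as the Reeb vector. This scalar action on the Zariski cotangent space
at $p$ is the same in every holomorphic chart. Hence $K_0$ is the Reeb vector, as
used in \eqref{exIR}.

\medskip\noindent{\it The intersection formula.}
Integrating $J$ radially from $p$ gives $J=d\theta$ near $p$, with
$\theta=O(\rho)$. Put $J'=J-d(\zeta\theta)$. This form vanishes near $p$, so it
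defines a class on $X$ and pulls back to a smooth form on $\widetilde X$. Its
class is $t\,c_1(L)$, because $b_1(Y_0)=0$ makes the restriction
$H^2(X,\mathbb R)\to H^2(X\setminus p,\mathbb R)$ injective. Using
$W-\tilde\chi=dd^c(v-\zeta v_0)$ and applying Stokes' theorem twice,
\begin{equation}
\int_XW\wedge W\wedge J=\int_XW\wedge W\wedge J'
=\int_{\widetilde X}\tilde\chi\wedge\tilde\chi\wedge J'=D\cdot D\cdot[J].
\end{equation}
In the first step the boundary term at $p$ is $O(\rho^2)$. In the second there is
none at $p$, and the one at infinity is $O(r^{-6})$. This completes the
derivation of \eqref{beta}.

\end{document}
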